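\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}{{\rm KL}}

\begin{document}

\title{Information theoretic observables locate the ground-state phase transition of three-dimensional random field Ising systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations suggest that the multi-information of exact ground states peaks at the disorder-driven transition of the $3D$ random field Ising model. We prove an asymptotic form of this statement for the model with $n$ spins per site of the cubic lattice. As $n\to\infty$, $n$ times the multi-information converges to an explicit function, which increases strictly with the disorder in the ferromagnetic phase and decreases strictly in the paramagnetic phase. It diverges with the inverse square root of the distance to the transition, with amplitude ratio $\sqrt2$. For large finite $n$, the global maximum of the multi-information lies within $n^{-1/6+o(1)}$ of the true critical point. We also obtain the limiting curves of the multi-information and the excess entropy for arbitrary finite neighborhood templates. The position of the peak for $n=1$ remains open.
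\end{abstract}

\maketitle

\section{Introduction}

A phase transition is usually located by means of an order parameter that is tailored to the model at hand. Information theory offers observables that are defined for any configuration of symbols, such as the entropy density, the excess entropy and the multi-information \cite{Feldman2003}. Their use as detectors rests on the expectation that they peak at the critical point.

This expectation is not always met. For the $2D$ Ising ferromagnet, the excess entropy \cite{Feldman2008}, the mutual information between two parts of the lattice \cite{Wilms2011} and the global transfer entropy \cite{Barnett2013} were found to peak in the disordered phase. In contrast, Erb and Ay \cite{Erb2004} proved that the multi-information of this model is maximal at the critical temperature. Their argument relies on the exact solution.

For ground states (GSs) of disordered systems, the question was raised by Melchert and Hartmann \cite{MH2013}, who simulated the $2D$ random bond Ising model and the $3D$ random field Ising model (RFIM). For the latter, the peaks of the multi-information and the excess entropy extrapolated to the field strengths $2.34(1)$ and $2.38(1)$, whereas the critical value quoted there is $2.28(1)$, all in units of the coupling. Thus both observables respond to the transition, but the data do not decide how closely they locate it.

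Later work dealt mainly with the mutual information between two subsystems at finite temperature, in mean-field models \cite{Cohen2015,Alba2016} and in $2D$ disordered models \cite{Sriluckshmy2018}. We know of no counterpart of the theorem of Erb and Ay for a disorder-driven GS transition. One obstacle is that the disorder-averaged GS has no simple Boltzmann weight, so that its entropy is not available as a derivative of the GS energy.

Here, we prove such a counterpart for a family of $3D$ RFIMs with $n$ spins per site, whose member $n=1$ is the model of Ref.\ \cite{MH2013}. For large $n$ we compute the multi-information on both sides of the transition and show that its maximum approaches the critical point. The central step compares the probability that a configuration is the GS with the probability that it is stable against single spin flips. Their ratio turns out to be controlled by a determinant.

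The article is arranged as follows. Section \ref{sect:models} defines the models. Section \ref{sect:obs} introduces the observables, along with two facts that hold for every $n$. Section \ref{sect:results} states and proves the main results, and section \ref{sect:discussion} discusses their scope.

\section{Models}
\label{sect:models}

\subsection{$3D$ random field Ising model with $n$ spins per site}

Each site $x\in\mathbb Z^3$ carries spins $\sigma_{x,\alpha}=\pm1$, $\alpha=1,\ldots,n$, with Hamiltonian
\begin{equation}
\mathcal H=-\frac1{6n}\sum_{\langle x,y\rangle}\sum_{\alpha,\alpha'}\sigma_{x,\alpha}\sigma_{y,\alpha'}-b\sum_{x,\alpha}g_{x,\alpha}\sigma_{x,\alpha}.
\label{eq:H}
\end{equation}
The first sum runs over nearest-neighbor sites, the $g_{x,\alpha}$ are independent standard Gaussian variables, and $b>0$. Disorder averages are written as $\av{\cdot}$.

In a box $\Lambda$ with all outside spins fixed to $+1$, the GS is almost surely unique. By the usual ferromagnetic monotonicity (see, e.g., Ref.\ \cite{AP2019}), it is nondecreasing in the fields and decreases to a limit as $\Lambda\uparrow\mathbb Z^3$. This limit is the GS considered below. Its law is invariant under the lattice symmetries and under permutations of the spins at any one site. We write
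\[
m_x=\frac1n\sum_\alpha\sigma_{x,\alpha},\qquad m=\av{m_0},\qquad u_x=(Pm)_x=\frac16\sum_{y\sim x}m_y .
\]
Stability against single spin flips gives
\begin{equation}
\sigma_{x,\alpha}={\rm sign}(b\,g_{x,\alpha}+u_x).
\label{eq:stab}
\end{equation}
A \emph{critical point} is a value $b>0$ on the boundary of the ferromagnetic set $\{b:m>0\}$. We do not assume that it is unique.

\subsection{Mean-field quantities}

Let $\Phi$ be the standard normal distribution function, $F(u)=2\Phi(u/b)-1$, and $m_*$ the largest solution of $F(m_*)=m_*$. This solution is positive precisely for $b<b_0=\sqrt{2/\pi}$ \cite{SP1977}. Put
\[
t=b/b_0-1,\qquad \tau=\min(|t|,1),\qquad \lambda=F'(m_*).
\]
For $t>0$ we have $\lambda=1/(1+t)$. For $t<0$ and $z=m_*/b$,
\begin{equation}
\frac b{b_0}=\int_0^1e^{-z^2s^2/2}\,ds,\qquad \frac1\lambda=\int_0^1e^{z^2(1-s^2)/2}\,ds .
\label{eq:z}
\end{equation}
Hence $\lambda$ increases strictly on $(0,b_0)$ and decreases strictly on $(b_0,\infty)$. Also, $1-\lambda\sim t$ as $t\downarrow0$ and $1-\lambda\sim2|t|$ as $t\uparrow0$. For $t<0$, Eq.\ (\ref{eq:z}) yields $z^2\ge6\tau$ and thus $m_*^2\ge c\tau$. Throughout, $c$ and $C$ denote positive constants independent of $n$ and $b$, unless stated otherwise.

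Two elementary bounds will be needed. Write $F^{-1}(s)=b\,s\,q(s)$. The inverse error function has nonnegative Taylor coefficients, so $q(m_*)-q(s)\ge\frac7{16}[q(m_*)-q(0)]$ for $0\le s\le\frac34m_*$. Since $b\,q(m_*)=1$ and $q(0)=1/b_0$,
\begin{equation}
s-F^{-1}(s)\ge\tfrac7{16}\tau s\qquad(t<0,\ 0\le s\le\tfrac34m_*).
\label{eq:force}
\end{equation}
With $a=m_*/2$ this implies $F(a)-a\ge\frac7{16}\tau a$: take $s=F(a)$ if $F(a)\le\frac34m_*$, the other case being immediate. As $F$ is concave on $[0,\infty)$,
\begin{equation}
|F(u)-m_*|\le(1-\tau/3)\,|u-m_*|
\label{eq:contr}
\end{equation}
for $t<0$ and $u\ge a$. For $t>0$ the same bound holds for all $u$. In particular, $\lambda\le1-\tau/3$.

Finally, let $\hat P(k)=\frac13\sum_i\cos k_i$, and let $\int_k$ denote the average over $[-\pi,\pi]^3$. Then $p_l=\int_k\hat P^l$ is the $l$-step return probability of the simple random walk. Define
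\begin{equation}
K_y=\int_k\frac{\cos(k\cdot y)}{(1-\lambda\hat P)^2},\qquad K=K_0\ge1 .
\end{equation}
Since $1-\hat P\sim k^2/6$ for small $k$, as $\lambda\to1$ we have
\begin{equation}
K\sim\frac{3\sqrt6}{4\pi\sqrt{1-\lambda}},\qquad K-K_y=O(1)\ \text{ for fixed }y.
\label{eq:K}
\end{equation}
It follows that $c\tau^{-1/2}\le K\le C\tau^{-1/2}$ for all $b\ne b_0$.

\section{Information-theoretic observables}
\label{sect:obs}

\subsection{Entropy density, excess entropy, and multi-information}

Shannon entropies $H[\cdot]$ refer to the disorder-averaged law of the GS and use natural logarithms. The relative entropy is denoted by $\KL$. The entropy density and the multi-information are
\begin{equation}
h=\lim_{\Lambda\uparrow\mathbb Z^3}\frac{H[\sigma_\Lambda]}{n|\Lambda|},\qquad I=h(1)-h,
\end{equation}
where $h(1)$ is the entropy of one spin. By subadditivity, $n|\Lambda|h\le H[\sigma_\Lambda]$ for every box $\Lambda$.

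Simulations use a finite neighborhood template, i.e., a list of distinct nonzero sites $y_1,y_2,\ldots$ \cite{Feldman2003,MH2013}. We apply it to the spins with $\alpha=1$, which form a configuration on $\mathbb Z^3$. The conditional entropies, the truncated multi-information and the truncated excess entropy are
\[
h(M)=H[\sigma_{0,1}\,|\,\sigma_{y_1,1},\ldots,\sigma_{y_{M-1},1}],\qquad I_M=h(1)-h(M),\qquad E_M=\sum_{M'=1}^M[h(M')-h(M)].
\]
For the RFIM, Ref.\ \cite{MH2013} used $M=6$.

\subsection{Two facts for arbitrary $n$}

Templates bound $h$ from above. Part (a) of the following statement bounds it from below, in the spirit of the two-sided estimates for Gibbs measures in Ref.\ \cite{SS1989}.

\begin{proposition}\label{prop}
Let $n\ge1$ and $\ell(\sigma,u)=\ln\Phi(\sigma u/b)$.

(a) $h\ge-\av{\ell(\sigma_{0,1},u_0)}$, and consequently
\begin{equation}
I\le I_{\rm ub}\equiv\av{\ell(\sigma_{0,1},u_0)-\ell(\sigma_{0,1},m_*)}.
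\label{eq:Iub}
\end{equation}

(b) Let $y_1$ be a nearest neighbor of $0$. If $b<b'$ and $m=0$ at both values, then $I_2(b)\ge I_2(b')$.
\end{proposition}

\begin{proof}
(a) If the GS equals a given configuration $s$ on a box, then $s$ satisfies Eq.\ (\ref{eq:stab}) at all interior sites. For fixed $s$ these conditions involve distinct fields, and they have probabilities $\Phi(s_{x,\alpha}u_x/b)$. Take the logarithm, average, and divide by the volume. Further, $h(1)\le-\av{\ell(\sigma_{0,1},m_*)}$, because $\Phi(\pm m_*/b)$ is a probability distribution.

(b) In a finite box, compare the minimizers of $\mathcal H/b$ at $b$ and $b'$ for the same $g$. Adding the two minimality conditions shows that $\sum\sigma\sigma'$, taken over all bonds, is nonincreasing in $b$. Dividing by the volume, the same follows for $\kappa=\av{\sigma_{0,1}\sigma_{y_1,1}}$. The Harris inequality gives $\kappa\ge0$. For $m=0$, $I_2$ is $\ln2$ minus the binary entropy of $(1+\kappa)/2$, which increases with $\kappa$.
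\end{proof}

\section{Results}
\label{sect:results}

Fix $0<\gamma<1/6$ and call $b$ \emph{admissible} if $\tau\ge n^{-\gamma}$. Constants and the meaning of ``large $n$'' may depend on $\gamma$. Define
\begin{equation}
\mathcal I(\lambda)=\int_k\left[\frac1{2(1-\lambda\hat P)^2}-\frac12+\ln(1-\lambda\hat P)\right]
=\sum_{l\ge2}\left(\frac{l+1}2-\frac1l\right)p_l\,\lambda^l .
\label{eq:limit}
\end{equation}

\begin{theorem}\label{thm:I}
(a) For every $b\ne b_0$, $\lim_{n\to\infty}nI=\mathcal I(\lambda)$. This limit is strictly increasing in $b$ on $(0,b_0)$ and strictly decreasing on $(b_0,\infty)$.

(b) If $n\to\infty$ and $t\to0^\pm$ through admissible values, then
\begin{equation}
I=\frac{A_\pm+o(1)}{n\,|t|^{1/2}},\qquad A_+=\frac{3\sqrt6}{8\pi},\qquad A_-=\frac{A_+}{\sqrt2}.
\end{equation}

(c) For large $n$, critical points exist and all satisfy $-n^{-\gamma}\le t\le0$. Moreover,
\begin{equation}
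\sup_{|t|\ge n^{-\gamma}}I\Big/\sup_{b>0}I\ \longrightarrow\ 0 .
\label{eq:ratio}
\end{equation}
In particular, for large $n$, every $b$ at which $I$ reaches half of its supremum lies within $2b_0n^{-\gamma}$ of every critical point.
\end{theorem}

\begin{theorem}\label{thm:E}
Fix a template, $M\ge2$ and $b_1\in(0,b_0)$. Uniformly in admissible $b\ge b_1$,
\begin{equation}
2n^2I_M=\sum_{i=1}^{M-1}K_{y_i}^2+o(K^2),\qquad 2n^2E_M=\sum_{i=1}^{M-1}i\,K_{y_i}^2+o(K^2).
\label{eq:templ}
\end{equation}
In the limit of Theorem \ref{thm:I}(b), $I_M\sim2(M-1)A_\pm^2/(n^2|t|)$ and $E_M\sim M(M-1)A_\pm^2/(n^2|t|)$. Eq.\ (\ref{eq:ratio}) holds for $I_M$ and for $E_M$, with both suprema restricted to $b\ge b_1$.
\end{theorem}

The first two subsections supply the required control of the GS, largely by adapting known methods. The third one computes the entropies.

\subsection{Location of the phase transition}

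\paragraph*{Paramagnetic side:}
We use a zero-temperature version of Weitz's recursion \cite{Weitz2006}, which was applied to the RFIM in Ref.\ \cite{Helmuth2021}.

\begin{lemma}\label{lem:para}
For every $n$ and $b>b_0$, $m=0$.
\end{lemma}

\begin{proof}
Regard the spins as vertices of a graph of degree $6n$ with coupling $J=1/(6n)$. Consider any finite subgraph, with additional deterministic fields $f$. Write half the difference of the minimal energies for $\sigma_i=-1$ and $\sigma_i=+1$ as $bg_i+\theta_i$. Then $\theta_i$ does not depend on $g_i$, and $\sigma_i={\rm sign}(bg_i+\theta_i)$. Changing $\sigma_i$ from $-1$ to $+1$ on one bond at a time gives
\[
\theta_i=f_i+\sum_{j\sim i}[\,bg_j+\tilde\theta_j\,]_J .
\]
Here $[\cdot]_J$ truncates to $[-J,J]$. The quantity $\tilde\theta_j$ refers to the graph without $i$, with $f$ shifted by $+J$ on the neighbors of $i$ that precede $j$ and by $-J$ on those that follow it.

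Let $\Theta_r$ be the supremum of $\av{|\theta_i-\theta_i'|}$ over all such graphs and all $f,f'$ that differ by at most $2$ and agree at distances less than $r$ from $i$. Then $\Theta_0\le4$. The density of $bg_j$ is at most $b_0/(2b)$, and $\int|[v+\theta]_J-[v+\theta']_J|\,dv=2J|\theta-\theta'|$. Hence $\Theta_r\le(b_0/b)\Theta_{r-1}$, and $\Theta_r\to0$. Plus and minus boundary conditions therefore yield the same limiting magnetization, which vanishes by symmetry.
\end{proof}

\paragraph*{Ferromagnetic side:}
We combine a contour argument of the type used for pure Kac models \cite{BZ1997} with the field-flipping argument of Ding and Zhuang \cite{DZ2024} and the coarse graining of Fisher, Fr\"ohlich and Spencer \cite{FFS1984}.

\begin{lemma}\label{lem:ferro}
For large $n$ and admissible $b<b_0$, $\Pr(m_0<m_*/2)\le C\exp(-c\,n\tau^6)$.
\end{lemma}

\begin{proof}
It suffices to prove the bound uniformly in boxes $\Lambda\ni0$, with $m_x=1$ outside.

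\emph{Step 1: reduced energy.} Minimizing at fixed site magnetizations turns $\mathcal H/n$, up to a constant, into
\[
e=\sum_{x\in\Lambda}\left[-\tfrac12m_x^2-bG_x(m_x)\right]+\frac1{12}\sum_{\langle x,y\rangle}(m_x-m_y)^2,\qquad
G_x(s)=\min_v\Big[\frac1n\sum_\alpha|g_{x,\alpha}+v|-vs\Big].
\]
Define $\bar G$ like $G_x$, with the empirical mean replaced by $\av{|g+v|}$. Then
\[
|G_x-\bar G|\le\rho_x\equiv\sup_v\Big|\frac1n\sum_\alpha|g_{x,\alpha}+v|-\av{|g+v|}\Big| .
\]
The variable $\rho_x$ is an $n^{-1/2}$-Lipschitz function of the fields. It is at most the $L^1$ distance between $\Phi$ and the empirical distribution function, so $\av{\rho_x}\le Cn^{-1/2}$. The potential $V(s)=-s^2/2-b\bar G(s)$ is even, and $V'(s)=F^{-1}(s)-s$.

Put $a=m_*/2$ and $\eta=\tau m_*/32$, so that $\eta^2\ge c\tau^3$. For large $n$, there is a possible value $a'$ of $m_x$ in $[a+\eta,a+2\eta]$. By Eq.\ (\ref{eq:force}),
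\begin{equation}
V(s)-V(a')\ge\tfrac7{16}\tau a\eta=7\eta^2\qquad\text{for }|s|<a.
\label{eq:gain}
\end{equation}

\emph{Step 2: contours.} Call $x$ \emph{small} if $|m_x|<a$. Let $\varsigma_x=-1$ if $m_x\le-a$ and $\varsigma_x=1$ otherwise. Call an edge \emph{cut} if $\varsigma$ changes across it. A \emph{contour} $\Gamma$ is a connected component, with respect to $\ell^\infty$ adjacency, of the set consisting of the small sites and the endpoints of cut edges.

The cut edges inside $\Gamma$ meet every plaquette an even number of times. They therefore form the edge boundary $\partial D$ of a unique finite set $D$, which lies in $\Lambda$ and in the bounding box of $\Gamma$. The set $\{\varsigma=-1\}$ is the symmetric difference of the sets $D$ over all contours. Thus, if $m_0<a$, some contour has $0\in\Gamma\cup D$. It lies in $[-k,k]^3$, where $k=|\Gamma|$.

Let $g^D$ denote the fields with reversed signs on $D$, and reverse $m_x$ and $\varsigma_x$ on $D$ as well. Afterwards, $\varsigma$ is constant across every edge that touches $\Gamma$. Now replace $m_x$ by $\varsigma_xa'$ at the small sites of $\Gamma$. The energy changes as follows.
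\begin{itemize}
\item Each small site of $\Gamma$ gains at least $7\eta^2-2b\rho_x$, by Eq.\ (\ref{eq:gain}). All other site terms are unchanged.
\item On an edge at a small site of $\Gamma$, $|m_x-m_y|$ either does not increase or ends up at most $2\eta$. The six edges at such a site lose at most $2\eta^2$ in total.
\item A cut edge of $\Gamma$ without a small endpoint gains at least $a^2/3\ge\eta^2$. All other edge terms are unchanged.
\end{itemize}
If $\Gamma$ has $N_1$ small sites and $N_2$ cut edges without a small endpoint, then $k\le7N_1+2N_2\le2(5N_1+N_2)$. With $\Delta_D=e_{\rm GS}(g)-e_{\rm GS}(g^D)$, we conclude that
\begin{equation}
\Delta_D+2b\sum_{x\in\Gamma}\rho_x\ge\eta^2k/2\ge c\tau^3k .
\label{eq:peierls}
\end{equation}

\emph{Step 3: the noise.} Consider all pairs $(\Gamma,D)$ such that $\Gamma\subset[-k,k]^3$ is $\ell^\infty$-connected of size $k$, $D\subset\Lambda$, and all edges of $\partial D$ lie inside $\Gamma$. There are at most $C^k$ pairs. By Gaussian concentration, except with probability $C^ke^{-s^2k/2}$, all of them satisfy
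\begin{equation}
\sum_{x\in\Gamma}\rho_x\le(C+s)k/\sqrt n .
\label{eq:rho}
\end{equation}

Given the fields outside $D\triangle D'$, the difference $\Delta_D-\Delta_{D'}$ is an odd function of the remaining fields, with Lipschitz constant $2b\,d(D,D')$, where $d(D,D')^2=|D\triangle D'|/n$. So the increments of $\Delta$ are sub-Gaussian with respect to $d$. Dudley's inequality (Theorem 8.1.6 of Ref.\ \cite{Vershynin2018}), together with $\Delta_\emptyset=0$, then states that, except with probability $2e^{-v^2}$,
\[
\max_D\Delta_D\le C\Big[\int_0^\infty\!\sqrt{\ln\mathcal N(\epsilon)}\,d\epsilon+v\,{\rm diam}\Big].
\]
Here $\mathcal N(\epsilon)$ is the covering number of the family of sets $D$. Since $|\partial D|\le3k$, isoperimetry gives ${\rm diam}\le Ck^{3/4}/\sqrt n$.

To bound $\mathcal N$, partition $\mathbb Z^3$ into cubes of side $r=1,2,4,\ldots$, and let $D_r$ be the union of the cubes that are at least half filled by $D$. In a box with sides between $r$ and $2r$, the smaller of $D$ and its complement has volume at most $Cr$ times the number of edges of $\partial D$ in the box. Applied to single cubes, this gives $|D\triangle D_r|\le Crk$. Applied to the two cubes at a boundary face of $D_r$, it shows that they contain at least $cr^2$ edges of $\partial D$. Hence $D_r$ has $p\le Ck/r^2$ boundary faces, and each is determined, up to six choices, by a site of $\Gamma$.

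Order these $p$ sites along a walk of at most $2k$ steps that visits all of $\Gamma$. Their successive differences, starting from $0$, form a vector in $\mathbb Z^{3p}$ of $\ell^1$ norm at most $9k$. There are at most $[2e(1+3k/p)]^{3p}$ such vectors. Thus $D_r$ takes at most $\exp[Ckr^{-2}\ln(2r)]$ values, and the Dudley integral is at most
\[
C\sum_{r=1,2,4,\ldots}\sqrt{rk/n}\,\sqrt{kr^{-2}\ln(2r)}\le Ck/\sqrt n .
\]
Taking $v=sk^{1/4}$ gives $\max_D\Delta_D\le C(1+s)k/\sqrt n$, except with probability $2e^{-s^2\sqrt k}$.

Choose $s$ to be a small multiple of $\sqrt n\,\tau^3$, which diverges because $\gamma<1/6$. Then the last bound and Eq.\ (\ref{eq:rho}) rule out Eq.\ (\ref{eq:peierls}). Summing the exceptional probabilities over $k\ge1$ proves the lemma.
\end{proof}

Since $m_*\ge cn^{-\gamma/2}$, Lemma \ref{lem:ferro} gives $m>0$ for all admissible $b<b_0$. With Lemma \ref{lem:para}, this proves the first assertion of Theorem \ref{thm:I}(c).

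\subsection{Fluctuations of the site magnetization}

Put $w_x=m_x-m_*$ and
\[
\xi_x(u)=\frac1n\sum_\alpha{\rm sign}(bg_{x,\alpha}+u)-F(u),\qquad \varphi=(1-\lambda P)^{-1}\xi(m_*).
\]
The $\xi_x(m_*)$ are independent, with mean zero and variance $(1-m_*^2)/n$. Therefore $\av{\varphi_0\varphi_y}=(1-m_*^2)K_y/n$.

\begin{lemma}\label{lem:lin}
Let $\delta=4\ln n/(\tau\sqrt n)$. For large $n$ and admissible $b$, $\Pr(|w_0|>\delta)\le e^{-c\ln^2n}$. For fixed $b_1>0$, uniformly in admissible $b\ge b_1$,
\begin{equation}
\av{(w_0-\varphi_0)^2}=o(K/n),\qquad\av{|w_0|^3}=o(K/n).
\label{eq:lin}
\end{equation}
\end{lemma}

\begin{proof}
Eq.\ (\ref{eq:stab}) reads $m_x=F(u_x)+\xi_x(u_x)$. Except with probability $e^{-c\ln^2n}$, the following hold for all $|x|_\infty\le n$:
\begin{enumerate}
\item[(i)] $m_x\ge m_*/2$, if $b<b_0$;
\item[(ii)] $\sup_u|\xi_x(u)|\le n^{-1/2}\ln n$;
\item[(iii)] $|\xi_x(u)-\xi_x(m_*)|\le C\sqrt{\delta/n}\,\ln n$ for $|u-m_*|\le\delta$, if $b\ge b_1$.
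\end{enumerate}
Constants in statements about $b\ge b_1$ may depend on $b_1$. Item (i) is Lemma \ref{lem:ferro}. Item (ii) is the Dvoretzky--Kiefer--Wolfowitz inequality, by which an empirical distribution function deviates by more than $s$ with probability at most $2e^{-2ns^2}$ \cite{Massart1990}. For (iii), the number of fields with $-bg_{x,\alpha}$ between $m_*$ and $u$ is binomial with mean at most $Cn\delta$. Apply Bernstein's inequality on a grid of spacing $1/n$, and use monotonicity in between.

By (i), (ii) and Eq.\ (\ref{eq:contr}), $|w_x|\le(1-\tau/3)\max_{y\sim x}|w_y|+n^{-1/2}\ln n$ for $|x|_\infty<n$. Iteration gives $|w_x|\le\delta$ for $|x|_\infty\le n/2$, which proves the first claim.

For $b\ge b_1$, $F''$ is bounded. By (iii), for $|x|_\infty\le n/2-1$,
\[
|(w-\varphi)_x-\lambda[P(w-\varphi)]_x|\le C\big(\delta^2+\sqrt{\delta/n}\,\ln n\big).
\]
We always have $|w-\varphi|\le8/\tau$. Iterating again, and using $\tau\ge n^{-1/6}$ and $K\ge c\tau^{-1/2}$, we obtain
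\[
\frac{|w_0-\varphi_0|}{\sqrt{K/n}}\le C\big(n^{-1/2}\tau^{-11/4}+n^{-1/4}\tau^{-5/4}\big)\ln^2n\le Cn^{-1/24}\ln^2n .
\]
The exceptional event contributes negligibly to all moments. Finally, $\av{|w_0|^3}\le\delta\av{w_0^2}+8e^{-c\ln^2n}$, and $\delta\to0$.
\end{proof}

For $b\ge b_1$, $1-m_*^2$ is bounded below. Eq.\ (\ref{eq:lin}) thus implies $m-m_*=o(\sqrt{K/n})$ and
\begin{equation}
\av{w_0w_y}=\frac{1-m_*^2}n\,[K_y+o(K)],
\label{eq:cov}
\end{equation}
and the same formula holds for ${\rm Cov}(m_0,m_y)$.

\subsection{Results for the information-theoretic observables}

\paragraph*{Entropy density, single spin flips:}
We first evaluate $I_{\rm ub}$. In Eq.\ (\ref{eq:Iub}) we may average over the $n$ spins at the origin, so that $\sigma=\pm1$ receives the weight $(1\pm m_0)/2$. From $\ell(\sigma,u)=\ln\frac{1+\sigma F(u)}2$ we get
\[
\partial_u\ell(\sigma,m_*)=\frac{\lambda(\sigma-m_*)}{1-m_*^2},\qquad
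\sum_{\sigma=\pm1}\frac{1+\sigma m_*}2\,\partial_u^2\ell(\sigma,m_*)=-\frac{\lambda^2}{1-m_*^2}.
\]
For $b\ge b_1$ and $|u|\le1$, the first three derivatives of $\ell$ are bounded. Hence
\[
I_{\rm ub}=\frac{\lambda\av{w_0(Pw)_0}-\frac12\lambda^2\av{(Pw)_0^2}}{1-m_*^2}+O(\av{|w_0|^3}).
\]
By Lemma \ref{lem:lin}, uniformly in admissible $b\ge b_1$,
\begin{equation}
nI_{\rm ub}=\int_k\frac{\lambda\hat P-\frac12\lambda^2\hat P^2}{(1-\lambda\hat P)^2}+o(K)=\frac{K-1}2+o(K).
\label{eq:upper}
\end{equation}

For $b\le b_0/2$ a cruder bound suffices. Since $\ell$ is concave in $u$, we have $I_{\rm ub}\le\lambda\av{w_0^2}/(1-m_*^2)$. The Mills ratio bound $\Phi'(z)\le(1+z)\Phi(-z)$ gives $\lambda/(1-m_*^2)\le C/b^2$. If $b\ge1/\ln n$, the first part of Lemma \ref{lem:lin} then yields
\begin{equation}
nI\le C\ln^4n .
\label{eq:crude}
\end{equation}
If $b<1/\ln n$, Eq.\ (\ref{eq:stab}) and Lemma \ref{lem:ferro} give $\Pr(\sigma_{0,1}=-1)\le e^{-c\ln^2n}$. Eq.\ (\ref{eq:crude}) then follows from $I\le h(1)$.

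\paragraph*{Entropy density, collective flips:}
Eq.\ (\ref{eq:upper}) ignores that a stable configuration need not be the GS. The next lemma accounts for this. The Gaussian sum in its proof is the lattice analog of the count of stable states in the fully connected RFIM \cite{Rosinberg2008}.

\begin{lemma}\label{lem:det}
For fixed $b\ne b_0$, $\limsup_{n\to\infty}n(I-I_{\rm ub})\le\int_k\ln(1-\lambda\hat P)$.
\end{lemma}

\begin{proof}
Fix a box $\Lambda$ and $L>0$; constants may now depend on $b$ and $\Lambda$. Call a configuration $s$ \emph{typical} if $|m_x-m_*|\le L/\sqrt n$ on $\Lambda$ and at the adjacent sites. Let $Q(s)=\prod_{x\in\Lambda,\alpha}\Phi(s_{x,\alpha}u_x/b)$ be the probability that $s$ satisfies Eq.\ (\ref{eq:stab}) in $\Lambda$.

For typical $s$, consider the event that $s$ has the lowest energy among the configurations that agree with it outside $\Lambda$ and have $|m_x-m_*|\le n^{-1/4}$ on $\Lambda$. For large $n$ this event implies stability, so its probability is $Q(s)R(s)$, where $R(s)\le1$ is the conditional probability given stability. For other $s$ put $R(s)=1$.

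Tile a large cube by translates of $\Lambda$. For a fixed configuration, the events belonging to different tiles involve different fields, and each is necessary for this configuration to be the GS. As in Proposition \ref{prop}(a), it follows that
\begin{equation}
n(I-I_{\rm ub})\le\av{\ln R(\sigma)}/|\Lambda| .
\label{eq:tile}
\end{equation}

\emph{Step 1: $R$ becomes constant.} Given stability, the gaps $\zeta_{x,\alpha}=n\,s_{x,\alpha}(bg_{x,\alpha}+u_x)$ are independent and nonnegative. At site $x$ there are $n(1\pm m_x)/2$ spins of sign $\pm$. On any interval $[0,o(n)]$, their gaps have density $[1+o(1)]\lambda/[n(1\pm m_*)]$. Hence, uniformly in typical $s$, the gaps of these $2|\Lambda|$ groups converge to independent Poisson processes of rate $\lambda/2$.

Suppose that the number of up spins at $x\in\Lambda$ is changed by $d_x$. By Eq.\ (\ref{eq:H}), the least possible energy change is
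\begin{equation}
\frac2n\Big[\sum_{x\in\Lambda}Z_x(d_x)-d\cdot P_\Lambda d\Big].
\label{eq:cost}
\end{equation}
Here $P_\Lambda$ is the restriction of $P$ to $\Lambda$, and $Z_x(d_x)$ is the sum of the $|d_x|$ smallest gaps among the spins whose sign is opposite to that of $d_x$. So $R(s)$ is the probability that expression (\ref{eq:cost}) is positive for all allowed $d\ne0$. These obey $|d_x|\le n^{3/4}$ and, for large $n$, include any given bounded set.

Choose $\lambda<\lambda'<1$. By the Chernoff bound, except with probability $Ce^{-cl_0}$, the $l$-th smallest gap of every group is at least $2l/\lambda'$ for all $l_0\le l\le n^{3/4}$. Then $Z_x(d_x)\ge(d_x^2-l_0^2)/\lambda'$. Since $d\cdot P_\Lambda d\le|d|^2$, expression (\ref{eq:cost}) is positive for all allowed $d$ with $|d|\ge Cl_0$. The finitely many remaining conditions pass to the Poisson limit, in which ties have probability zero. Letting $l_0\to\infty$ shows that $R(s)$ converges, uniformly in typical $s$, to a number $R_\Lambda$ that does not depend on $L$.

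\emph{Step 2: normalization.} Fix the spins outside $\Lambda$, with site magnetizations $m_*+O(1/n)$. The minimality events of different $s$ are disjoint up to null sets, so $\sum_sQ(s)R(s)\le1$, where the sum runs over typical $s$. Grouping by site magnetizations turns $\sum_sQ(s)$ into a sum of products of binomial probabilities with success probabilities $[1+F(u_x)]/2$. Put $Y_x=\sqrt n\,(m_x-m_*)$. Then $\sqrt n\,[m_x-F(u_x)]=[(1-\lambda P_\Lambda)Y]_x+o(1)$, and the de Moivre--Laplace theorem gives
\[
\sum_sQ(s)\longrightarrow\int_{[-L,L]^\Lambda}\frac{dY}{[2\pi(1-m_*^2)]^{|\Lambda|/2}}\exp\left[-\frac{|(1-\lambda P_\Lambda)Y|^2}{2(1-m_*^2)}\right].
\]
As $L\to\infty$, the integral tends to $1/\det(1-\lambda P_\Lambda)$. Therefore $R_\Lambda\le\det(1-\lambda P_\Lambda)$.

By Eq.\ (\ref{eq:cov}), the GS is typical with probability at least $1-C/L^2$. Letting $n\to\infty$ and then $L\to\infty$ in Eq.\ (\ref{eq:tile}) yields the upper bound
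\[
\frac{\ln\det(1-\lambda P_\Lambda)}{|\Lambda|}=-\sum_{l\ge1}\frac{\lambda^l}l\,\frac{{\rm tr}\,P_\Lambda^l}{|\Lambda|}.
\]
As $\Lambda\uparrow\mathbb Z^3$, this converges to $-\sum_l\lambda^lp_l/l=\int_k\ln(1-\lambda\hat P)$.
\end{proof}

\paragraph*{Multi-information:}
We can now complete the proof of Theorem \ref{thm:I}. Let $\pi$ be the law of independent spins with mean $m$. Subadditivity gives, for every box,
\begin{equation}
nI\ge\KL(\sigma_\Lambda\,\|\,\pi)/|\Lambda| .
\label{eq:lower}
\end{equation}

For part (a), fix $b\ne b_0$. Eq.\ (\ref{eq:upper}) and Lemma \ref{lem:det} give $\limsup nI\le\mathcal I(\lambda)$. For the converse, consider the variables $\sqrt n\,(m_x-m)/\sqrt{1-m^2}$, $x\in\Lambda$. Under $\pi$ they converge to independent standard Gaussians. For the GS, Lemma \ref{lem:lin} allows us to replace $m_x-m$ by $\varphi_x$, which is a summable moving average of independent centered binomial variables. They therefore converge to a Gaussian vector with covariance matrix $\mathsf K_\Lambda=(K_{x-y})_{x,y\in\Lambda}$. Relative entropy does not increase under maps and is jointly lower semicontinuous under weak convergence. Thus
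\[
\liminf nI\ge\tfrac12\big(K-1-|\Lambda|^{-1}\ln\det\mathsf K_\Lambda\big).
\]
By Szeg\H{o}'s theorem, the normalized logarithmic determinant of a Toeplitz matrix with continuous positive symbol converges, for growing cubes, to the average logarithm of the symbol. Here this average is $-2\int_k\ln(1-\lambda\hat P)$, which proves $\liminf nI\ge\mathcal I(\lambda)$. The series in Eq.\ (\ref{eq:limit}) has nonnegative coefficients and starts with $\lambda^2/6$. The asserted monotonicity therefore follows from that of $\lambda$.

For part (b), take $\Lambda=\{0\}$ in Eq.\ (\ref{eq:lower}) and put $X=\sqrt n\,(m_0-m)$. Under $\pi$, Hoeffding's lemma bounds the mean of $e^{sX}$ by $e^{s^2/2}$. Averaging over a Gaussian $s$ bounds the mean of $e^{\theta X^2/2}$ by $(1-\theta)^{-1/2}$, for $0\le\theta<1$. The variational formula for relative entropy then gives $nI\ge\frac12[\theta v+\ln(1-\theta)]$, where $v=n\,{\rm Var}(m_0)$. In the limit considered, $m_*\to0$ and $v\sim K\to\infty$, by Eq.\ (\ref{eq:cov}). The choice $\theta=1-1/v$ yields $nI\ge\frac12(v-1-\ln v)\sim K/2$. Together with Eq.\ (\ref{eq:upper}) this shows $nI\sim K/2$, and Eq.\ (\ref{eq:K}) gives the amplitudes.

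For part (c), Eqs.\ (\ref{eq:upper}) and (\ref{eq:crude}) show that $nI\le Cn^{\gamma/2}$ for all admissible $b$. Choose $\gamma<\gamma'<1/6$. Part (b), applied with $\gamma'$, gives $nI\ge cn^{\gamma'/2}$ at $t=n^{-\gamma'}$. This proves Eq.\ (\ref{eq:ratio}). \qed

\paragraph*{Excess entropy:}
It remains to prove Theorem \ref{thm:E}. Let $T$ be a fixed finite set of sites. By permutation invariance, the spins $\sigma_{y,1}$, $y\in T$, are independent with means $m_y$ once the site magnetizations on $T$ are given. Their law thus has the density
\[
1+\sum_{S\subset T,\,|S|\ge2}c_S\prod_{y\in S}\frac{\sigma_{y,1}-m}{\sqrt{1-m^2}},\qquad c_S=\Big\langle\prod_{y\in S}\frac{m_y-m}{\sqrt{1-m^2}}\Big\rangle,
\]
with respect to $\pi$. By Eqs.\ (\ref{eq:lin}) and (\ref{eq:cov}), $c_{\{x,y\}}=[K_{x-y}+o(K)]/n$, and $c_S=o(K/n)$ for $|S|\ge3$. The density tends to $1$ uniformly, and the products of spins are orthonormal under $\pi$. So the relative entropy is
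\[
\frac{1+o(1)}2\sum_Sc_S^2=\frac1{2n^2}\Big[\sum_{\{x,y\}\subset T}K_{x-y}^2+o(K^2)\Big].
\]
Now $I_M$ is the difference of these relative entropies for $T=\{0,y_1,\ldots,y_{M-1}\}$ and for $T\setminus\{0\}$, and $E_M=\sum_{M'\le M}(I_M-I_{M'})$. This proves Eq.\ (\ref{eq:templ}). The asymptotic forms follow from Eq.\ (\ref{eq:K}). For admissible $b\ge b_1$, both $n^2I_M$ and $n^2E_M$ are $O(n^\gamma)$, whereas they are of order $n^{\gamma'}$ at $t=n^{-\gamma'}$. This gives the last assertion. \qed

\section{Discussion}
\label{sect:discussion}

For the $3D$ RFIM with many spins per site, the observation of Melchert and Hartmann \cite{MH2013} becomes a theorem. The global maximum of the multi-information approaches the critical point, and its flanks follow the explicit curve of Eq.\ (\ref{eq:limit}). The two parts of this curve have different origins. The squared propagator, familiar from the argument of Imry and Ma \cite{IM1975}, measures how the random fields are amplified, and it causes the divergence. The logarithm stems from collective spin flips and stays bounded.

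The simulations placed the peak of the excess entropy on the paramagnetic side. Theorem \ref{thm:E} does not exclude such a shift, but confines it to $n^{-1/6+o(1)}$ for every fixed template. Proposition \ref{prop} applies directly to $n=1$. It provides a lower bound on the entropy density that can be evaluated from nearest-neighbor statistics, and it shows that $I_2$ is monotone throughout the paramagnetic phase.

The results have clear limits. They concern the infinite-volume GS with plus boundary conditions, and they locate the peak only asymptotically in $n$. We have not shown that peak and critical point coincide at any fixed $n$, in particular at $n=1$. Nor do we treat the finite-size susceptibilities or the $2D$ random bond model of Ref.\ \cite{MH2013}. The exponent $1/2$ describes the flanks of the peak and is not a critical exponent at fixed $n$. Finally, the exponent $1/6$ is unlikely to be optimal. Comparing ${\rm Var}(m_0)\propto n^{-1}|t|^{-1/2}$ with $m_*^2\propto|t|$ suggests, heuristically, that both the width and the height of the peak are of order $n^{-2/3}$. Resolving the multi-information inside this region would be the natural next step.

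\end{document}
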